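# Spectral analysis of the truncated Hilbert transform with arbitrary overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hilbert transform as an operator $H_T$ from $L^2(F)$ to $L^2(E)$, where the bounded sets $E$ and $F$ may overlap in any way. For measurable sets we give a necessary and sufficient condition for $H_T^*H_T$ to have discrete spectrum. For finite unions of intervals we determine the spectral type completely: each common endpoint contributes one copy of absolutely continuous spectrum, and there is no other continuous spectrum.

When there are no common endpoints, we relate the singular values to circular polygons. This expresses the number of singular values in any subinterval of $(0,1)$ through two condenser capacities. The error is at most ten times the number of endpoints, wherever the endpoints lie, and this linear order is optimal. For two overlapping intervals we obtain explicit upper and lower bounds for every singular value.

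## 1. Introduction

A tomographic scan often covers only part of the object. Differentiated back-projection turns such data into a family of one-dimensional problems [9]. On each line, an unknown function is supported on a set $F$ and its Hilbert transform is known on a set $E$. If the object or the measured region is not convex, these sets have several components, which can overlap in many ways. How much can be recovered at a given noise level depends on the singular values of the following operator.

**Definition 1.1.** For bounded measurable sets $E,F\subset\mathbb R$, let
$$H_T=\chi_EH\chi_F:L^2(F)\to L^2(E),\qquad Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{y-x}\,dy .$$

We call the spectrum of $H_T^*H_T$ *discrete* if its essential part lies in $\{0,1\}$. A *multi-interval* is a nonempty finite union of bounded intervals with disjoint closures. Disregarding endpoints, two multi-intervals divide $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$ into
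$$A=E\setminus F,\qquad B=E\cap F,\qquad C=F\setminus E,\qquad D=\hat{\mathbb R}\setminus(E\cup F).$$

For $E=(a_1,a_3)$ and $F=(a_2,a_4)$ with $a_1<a_2<a_3<a_4$, Al-Aifari and Katsevich [1] proved that the spectrum is discrete and accumulates at $0$ and $1$. Their tool is a commuting differential operator. With Defrise [2], they then found the exponential rates at both ends, with a relative error $O(n^{-1/2+\epsilon})$ for the $n$-th small singular value. Nested and disjoint pairs of intervals are treated in [10], and $E=F$ in [11].

No commuting differential operator is available for more intervals. Bertola, Katsevich and Tovbis use Riemann–Hilbert problems instead, under the assumption that $E$ and $F$ have disjoint interiors. They determine the spectral type in [7]; see also [5]. For a weighted transform and a particular arrangement of the intervals, they show in [6] that $\log\sigma_n$ is linear in $n$ up to a bounded term. To our knowledge, overlapping multi-intervals have not been treated.

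Our main result counts the singular values for all multi-intervals without common endpoints. Define the condenser capacity
$$\kappa(X,X')=\frac1\pi\inf\Big\{\int_{\mathbb C^+}|\nabla\varphi|^2:\ \varphi=0\text{ on }X,\ \varphi=1\text{ on }X'\Big\},$$
where $\varphi$ is continuous on $\mathbb C^+\cup\hat{\mathbb R}$ and locally Lipschitz in the upper half-plane $\mathbb C^+$. Put
$$\kappa_0=\kappa(A,C),\qquad \kappa_1=\kappa(B,D).$$
Let $m$ be the total number of endpoints, and let $N(s,t)$ be the number of singular values in $(s,t)$, with multiplicity. Theorem 5.4 states that, for all $0<s<t<1$,
$$\Big|N(s,t)-\kappa_0(\operatorname{arcsech}s-\operatorname{arcsech}t)-\kappa_1(\operatorname{artanh}t-\operatorname{artanh}s)\Big|\le10m. \tag{1.1}$$
The right side does not depend on $s$, $t$ or the positions of the endpoints. It cannot be replaced by $cm$ with $c<1/4$.

Three further results complete the picture. Theorem 3.1 gives the spectral type when common endpoints are present, extending that part of [7] to overlapping sets. Theorem 3.2 characterizes discreteness for arbitrary bounded measurable sets. In the setting of [1], Theorem 6.1 replaces the asymptotics of [2] by bounds valid for every $n$, with relative error at most $(\log2)/(2n)$.

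The idea behind (1.1) is that a quotient of two Cauchy transforms maps $\mathbb C^+$ onto a branched polygon whose sides lie on four tangent circles. The number of times the sides wind around these circles counts the singular values. Since there are few branch points, the same number is determined by the capacities.

The Riemann–Hilbert formulation follows [6, 7]. The link between oscillation theory and circular quadrilaterals goes back to Klein, Hilb and Smirnov; see [12]. Bogatyrev [8] used branched projective structures for other singular integral equations. Our length–area estimates are related to those for grafted surfaces [13]. Capacities are also familiar as decay rates from bounds by Zolotarev numbers [4].

Section 2 introduces the Riemann–Hilbert problem, and Section 3 determines the spectral type. Section 4 proves an oscillation theorem, from which Section 5 derives (1.1). Section 6 treats two intervals, and Section 7 compares the result with published numerical values.

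## 2. Introducing a Riemann–Hilbert problem

Except in Section 3.2, $E$ and $F$ are multi-intervals. Consider the self-adjoint operator
$$\mathcal K(f,g)=(H_T^*g,H_Tf)\quad\text{on }L^2(F)\oplus L^2(E),\qquad H_T^*=-\chi_FH\chi_E.$$
Its spectral part in $(0,1)$ is unitarily equivalent to that of $(H_T^*H_T)^{1/2}$.

Let $\mathcal Cf(z)=\frac1\pi\int f(y)(y-z)^{-1}dy$, with boundary values $Hf\pm if$. For a pair of polynomials $c=(c_1,c_2)$, put $\hat c=(c_2|_F,-c_1|_E)$. If $u=(f,g)$ solves $(\mathcal K-\lambda)u=\hat c$, we call
$$Y=(\Phi,\Psi)=c+(\mathcal Cf,\mathcal Cg)$$
a *solution with data $c$*. Eigenvectors correspond to $c=0$.

Put $p=c_1+Hf$ and $q=c_2+Hg$. The equation says that $f=-\chi_Fq/\lambda$ and $g=\chi_Ep/\lambda$. Equivalently,
$$Y_\pm=M(\pm\lambda)\binom pq,\qquad M(\lambda)=\begin{pmatrix}1&-i\chi_F/\lambda\\ i\chi_E/\lambda&1\end{pmatrix},\qquad \delta:=\det M=1-\frac{\chi_B}{\lambda^2}. \tag{2.1}$$
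Conversely, $Y$ is a solution if $Y-c$ is in the Hardy class $H^2$ of both half-planes and (2.1) holds for some $p,q$.

We use repeatedly that a function which is locally $H^1$ on both sides of $\mathbb R$, with equal boundary values, is holomorphic across $\mathbb R$. Upper and lower signs refer to the two half-planes.

**Lemma 2.1 (Local form of the solutions).** *Let $\lambda$ be close to a point of $(0,1)$, with $\operatorname{Im}\lambda\ge0$. In a fixed disc around each $a\in\mathbb R$, every solution has the form $Y=GV$. Here $V$ is holomorphic and the matrix $G(z,\lambda)$ does not depend on $Y$.*

*(a) If $a$ is not an endpoint, then $G=M(\pm\lambda)$ and $V=(p,q)$.*

*(b) If $a$ is an endpoint of only one set, then $\det G=1$, and $G$ and $\partial_\lambda G$ are $O(|\log|z-a||)$. There is a constant $\gamma(\lambda)\neq0$ such that, on the real line,*
$$\begin{aligned}V&=(\alpha,\beta),&(\delta p,q)&=(\alpha,\ \beta+\gamma\alpha\log|x-a|)&&\text{if }a\in\partial E,\\ V&=(\beta,\alpha),&(p,\delta q)&=(\beta+\gamma\alpha\log|x-a|,\ \alpha)&&\text{if }a\in\partial F.\end{aligned}$$

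*(c) If $a$ is a common endpoint, then $V=(\alpha,\beta)$ and $G=G_\pm(\lambda)\operatorname{diag}\big((z-a)^\theta,(z-a)^{-\theta}\big)$, with $G_\pm$ invertible and analytic. The exponent is*
$$\theta=-\tfrac12+\tfrac i\pi\operatorname{arcsech}\lambda\qquad\text{or}\qquad\theta=-\tfrac12-\tfrac i\pi\operatorname{artanh}\lambda,$$
*according as $a$ separates $A$ from $C$ or $B$ from $D$. If $\lambda$ is real, then $\alpha(a)=0$.*

*For data of bounded degree, $V=O(\|u\|_*)$ on a smaller disc, uniformly in $\lambda$, where $\|u\|_*=\|u\|_{L^1}+|c|$. If $u$ and $c$ depend smoothly on $\lambda$, so does $V$.*

*Proof.* Part (a) follows from (2.1).

For (b), let $a\in\partial E$, so that $\chi_F$ is constant near $a$. The function $\alpha=\Phi\pm i\chi_F\Psi/\lambda$ has boundary value $\delta p$ from both sides, so it is holomorphic. Moreover $\Psi_\pm=q\pm i\chi_E\alpha/(\delta\lambda)$. Let $L$ be the principal branch of $\log(z-a)$ or $\log(a-z)$, whichever is cut along $E$. Let $\gamma$ be $1/(\pi\lambda\delta)$ or $-1/(\pi\lambda\delta)$ respectively, with $\delta$ evaluated on the cut. Then $\beta=\Psi-\gamma\alpha L$ has no jump, so
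$$\Psi=\beta+\gamma\alpha L. \tag{2.2}$$
For $a\in\partial F$, use $\alpha=\Psi\mp i\chi_E\Phi/\lambda$ and $\Phi=\beta+\gamma\alpha L$ in the same way.

For (c), let $M_l$ and $M_r$ be the values of $M$ to the left and right of $a$. The function $M_r(\pm\lambda)^{-1}Y$ has no jump on the right. On the left its jump matrix is
$$J=M_r(\lambda)^{-1}M_l(\lambda)M_l(-\lambda)^{-1}M_r(-\lambda).$$
One computes $\det J=1$, and $\operatorname{tr}J=2-4/\lambda^2$ or $2-4/(1-\lambda^2)$ in the two cases. Thus $J$ has the distinct eigenvalues $e^{\pm2\pi i\theta}$.

Diagonalizing $J$ gives the stated form, with $V$ holomorphic in the punctured disc. Since $Y$ is integrable in area, $V$ has at most a pole. Both expressions for $\operatorname{Im}\theta$ have negative derivative on $(0,1)$, so
$$1+2\operatorname{Re}\theta=(\text{positive constant}+o(1))\operatorname{Im}\lambda. \tag{2.3}$$
As $Y_\pm$ is locally in $L^2$, a pole is impossible, and $\alpha(a)=0$ for real $\lambda$.

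Finally, $Y$ is $O(\|u\|_*)$ in $L^1$ of the disc, and $G^{-1}$ is bounded on an annulus around $a$. The last two assertions follow from Cauchy's formula for $V$, averaged over this annulus. ∎

For constant data, part (a) also holds at $\infty$, with $G=I$ and local coordinate $-1/z$.

**Lemma 2.2.** *Solutions $Y,\tilde Y$ with the same $\lambda$ and constant data $c,\tilde c$ satisfy $\det(Y,\tilde Y)\equiv\det(c,\tilde c)$.*

*Proof.* The determinant is locally $H^1$ and has no jump, by (2.1). It is therefore entire, and it tends to $\det(c,\tilde c)$ at infinity. ∎

## 3. The spectrum of $H_T^*H_T$

### 3.1. Multi-intervals

Lemma 2.1 suggests that only common endpoints can produce continuous spectrum. We now confirm this.

**Theorem 3.1.** *Let $E$ and $F$ be multi-intervals with $r\ge0$ common endpoints. Then $H_T^*H_T$ has no singular continuous spectrum. Its eigenvalues in $(0,1)$ have finite multiplicity and can accumulate only at $0$ and $1$. The absolutely continuous spectrum is empty if $r=0$, and is $[0,1]$ with multiplicity $r$ otherwise.*

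*Proof.* We work with $\mathcal K$ near a point $\lambda_0\in(0,1)$.

*Step 1: compactness.* Consider solutions with $\lambda_n\to\lambda_0$, $\operatorname{Im}\lambda_n\ge0$, data of bounded degree and $\|u_n\|_*$ bounded. By Lemma 2.1 and Montel's theorem, the local vectors $V$ converge along a subsequence. Let $d(x)$ be the distance to the nearest endpoint. Since $u_n=O(d^{-1/2})$, the subsequence converges in $L^{4/3}$.

For real $\lambda_n$ we have $u_n=O(1+|\log d|)$, and the convergence is in $L^2$. Hence there is no infinite orthonormal sequence of eigenvectors with eigenvalues tending to $\lambda_0$.

*Step 2: the resolvent.* Let $\operatorname{Im}\lambda>0$. On the two sides of a common endpoint $a$,
$$u(x)=\alpha(a)\,b_{l,r}(\lambda)\,|x-a|^\theta+O(|x-a|^{1/4}\|u\|_*).$$
The vectors $b_l,b_r$ do not both vanish, even at $\lambda_0$. Otherwise the first column of $G$ would have no jump, although it is homogeneous of noninteger degree.

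Denote the coefficients $\alpha(a)$ at the common endpoints by $\alpha_1,\dots,\alpha_r$. Integrating $|u|^2$ and using (2.3) gives, as $\lambda\to\lambda_0$,
$$\operatorname{Im}\langle u,\hat c\rangle=\operatorname{Im}\lambda\,\|u\|_{L^2}^2=\sum_{j=1}^r\mu_j|\alpha_j|^2+o(1)\|u\|_*^2, \tag{3.1}$$
with constants $\mu_j>0$.

Suppose that $\lambda_0$ is not an eigenvalue, and fix $c$. We claim that $\|u\|_{L^1}$ stays bounded as $\lambda\to\lambda_0$. If not, divide by this norm and apply Step 1. Since $H$ is bounded on $L^{4/3}$, the limit is a nonzero solution of $\mathcal Ku=\lambda_0u$. By (3.1) all its coefficients $\alpha_j$ vanish, so it lies in $L^2$. This is a contradiction.

Thus $\langle(\mathcal K-\lambda)^{-1}\hat c,\hat c\rangle$ is bounded near $\lambda_0$. The vectors $\hat c$ are dense, so the spectrum is absolutely continuous away from the eigenvalues.

*Step 3: multiplicity.* Choose $\lambda_0+i\epsilon_n\to\lambda_0$ so that Step 1 gives convergence for all monomial data. The limits of the $\alpha_j$ are linear functionals of $c$. By (3.1), for almost every $\lambda_0$ the spectral density is the form $\pi^{-1}\sum\mu_j|\alpha_j(c)|^2$. Its rank is the spectral multiplicity.

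Fix $j$. Lemma 2.2 shows that $\alpha_j(c)\ne0$ for $c=(1,0)$ or for $c=(0,1)$. Multiply the corresponding solutions by a polynomial that vanishes at every common endpoint except the $j$-th. We obtain solutions whose data have bounded degree and converge, and for which only $\alpha_j$ is nonzero. Hence the functionals are independent, and the rank is $r$. ∎

### 3.2. Measurable sets

For general sets, endpoints must be replaced by oscillation. For an interval $I$, put
$$\operatorname{osc}_E(I)=\frac{|I\cap E|\,|I\setminus E|}{|I|^2}.$$

Let $P_\pm$ be the Hardy projections, let $\Gamma_E=P_-\chi_EP_+$, and let $\omega_E(z)$ be the harmonic measure of $E$ at $z\in\mathbb C^+$. We use the theorem of Axler, Chang, Sarason and Volberg [3, 14] in Zheng's form [15]. It says that a product of Hankel operators $H_\phi^*H_\psi$ with bounded symbols is compact if and only if $\|H_\phi k_z\|\|H_\psi k_z\|\to0$ at the boundary, where $k_z$ is the normalized reproducing kernel. For characteristic functions this reads
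$$\Gamma_E^*\Gamma_F\text{ is compact}\iff\omega_E(1-\omega_E)\,\omega_F(1-\omega_F)\to0\ \text{ as }z\to\hat{\mathbb R}. \tag{3.2}$$

**Theorem 3.2.** *Let $E$ and $F$ be bounded measurable sets. The spectrum of $H_T^*H_T$ is discrete if and only if*
$$\lim_{\epsilon\to0}\ \sup_{|I|\le\epsilon}\operatorname{osc}_E(I)\operatorname{osc}_F(I)=0. \tag{3.3}$$

*Proof.* Put $S=P_+-P_-=-iH$, $\Pi=S\chi_ES$ and $X=\chi_F\Pi(1-\chi_F)$. Then $XX^*=H_T^*H_T-(H_T^*H_T)^2$. So the spectrum is discrete exactly when $X$ is compact.

*Sufficiency.* Suppose that $\omega_E$ and $\omega_F$ both lie in $[\epsilon,1-\epsilon]$ at $x+iy$. Then both oscillations are bounded below on $(x-Ry,x+Ry)$, for some $R=R(\epsilon)$. Also $\omega_E\to0$ at infinity. Hence (3.3) implies the condition in (3.2). So $\Gamma_E^*\Gamma_F$ and its complex conjugate $\Gamma_E\Gamma_F^*$ are compact, and therefore so is $[S,\chi_E][S,\chi_F]$.

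Let $U_E=1-2\chi_E$ and $U_F=1-2\chi_F$. Let $S_1,S_2,S_3$ be the conjugates of $S$ by $U_F$, $U_E$ and $U_EU_F$. We have shown that $(S-S_2)(S-S_1)$ is compact. Consider the self-adjoint operator
$$Z=(S-S_2)-(S_1-S_3)=(S-S_1)-(S_2-S_3).$$
Multiplying the two expressions writes $Z^2$ as a signed sum of four conjugates of $(S-S_2)(S-S_1)$. Hence $Z$ is compact. Consequently,
$$\big(U_F(SU_ES)U_F-SU_ES\big)U_E=S_1S_3-SS_2=S_1Z+(S-S_1)(S-S_2)$$
is compact. Thus $[\chi_F,\Pi]$ and $X$ are compact.

*Necessity.* Let $X$ be compact, so that $\|\chi_IX\chi_I\|\to0$ as $|I|\to0$. Put $b=H\chi_E$. The identity $H(xf)=xHf+\pi^{-1}\int f$ shows that $[\Pi,x]$ has kernel $(b(y)-b(x))/\pi$. Therefore $[\chi_IX\chi_I,x]$ has rank at most two and norm $o(|I|)$, which gives
$$\int_{I\cap F}\int_{I\setminus F}|b(x)-b(y)|^2\,dy\,dx=o(|I|^2). \tag{3.4}$$

Suppose that both oscillations stay bounded below on intervals $I_n$ with $|I_n|\to0$. Rescale $I_n$ to $(-1,1)$, and call the rescaled set $E_n$. By (3.4) on the tripled intervals, there are constants $c_n$ with
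$$e_n=(H\chi_{E_n}-c_n)\chi_{(-3,3)}\to0\quad\text{in }L^2.$$
The function $\mathcal C\chi_{E_n}-c_n+i\,\mathcal Ce_n$ has zero real part on $(-3,3)$. So its imaginary part extends by reflection to a harmonic function in $|z|<3$, bounded in $L^2$ uniformly in $n$.

Thus the functions $\chi_{E_n}+He_n$ are bounded and equicontinuous on $[-1,1]$. A subsequence of $\chi_{E_n}$ converges in $L^2(-1,1)$ to a continuous function with values in $\{0,1\}$. This limit is constant, contradicting the lower bound on $\operatorname{osc}_E(I_n)$. ∎

## 4. An oscillation theorem for $H_T$

From now on $E$ and $F$ are multi-intervals without common endpoints. We take $\lambda=\sigma\in(0,1)$, $c\in\mathbb R^2$ and $u$ real, so that $V$ is real on $\mathbb R$. The endpoints cut $\hat{\mathbb R}$ into $m$ open arcs, which we call *sides*.

Call a solution *regular* if $\alpha(a)\neq0$ at every endpoint $a$. If $\sigma$ is not a singular value, Lemma 2.2 shows that $c\mapsto V(x)$ is invertible at each $x$. In that case $Y$ and $V$ have no zeros for $c\ne0$, and $Y$ is regular for all $c$ outside $m$ lines.

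Define the *slope* $\varrho=\operatorname{sgn}(\delta)\,q/p$. By Lemma 2.1(b),
$$|\delta|\Big(\frac\beta\alpha+\gamma\log|x-a|\Big)=\begin{cases}\varrho&\text{near }a\in\partial E,\\ 1/\varrho&\text{near }a\in\partial F.\end{cases} \tag{4.1}$$
So the slope of a regular solution is a continuous map $\hat{\mathbb R}\to\hat{\mathbb R}$. It equals $\infty$ on $\partial E$ and $0$ on $\partial F$. Its degree counts singular values, as we show next.

**Proposition 4.1.** *Suppose that $s<t$ in $(0,1)$ are not singular values. For $c$ outside finitely many lines, the slopes of the solutions with data $c$ at $s$ and $t$ satisfy*
$$\deg\varrho_t-\deg\varrho_s=2N(s,t).$$

*Proof. Step 1: a family of solutions.* If a solution with zero data is $O(z^{-2})$, then $zY$ is another one. So every eigenspace contains a vector with $(\int f,\int g)\ne0$. For $c$ outside finitely many lines, $\hat c$ is therefore not orthogonal to any eigenspace with eigenvalue in $(s,t)$, and the solutions at $s$ and $t$ are regular.

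Let $\phi$ be a real polynomial whose zeros are these eigenvalues, each simple. Then
$$u(\sigma)=\phi(\sigma)(\mathcal K-\sigma)^{-1}\hat c$$
is analytic and nonzero on $[s,t]$. At the zeros of $\phi$ it is an eigenvector. Let $Y$ be the corresponding solution, with data $\phi(\sigma)c$. The local vectors $V$ vanish only when $\sigma$ is an eigenvalue.

*Step 2: the zeros of $V$.* Write a dot for $\partial_\sigma$ and a prime for $\partial_z$. Since $p=\sigma g$ on $E$ and $q=-\sigma f$ on $F$,
$$\operatorname{Im}\det(\dot Y,Y)_+=\dot pg-p\dot g+\dot fq-f\dot q=f^2+g^2.$$
The determinant lies in $H^1+H^2$. Hence
$$\det(\dot Y,Y)=\mathcal C(f^2+g^2)\quad\text{in }\mathbb C^+. \tag{4.2}$$
In particular, $Y$ has no zeros in $\mathbb C^+$.

Suppose $V(x_0)=0$. Lemma 2.1 gives
$$\det(\dot Y,Y)(x_0+iy)=iy\det G\,\det(\dot V,V')(x_0)+o(y).$$
By (4.2), the imaginary part of the left side is at least a positive multiple of $y$ for small $y$. Therefore
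$$\det G\cdot\det(V',\dot V)(x_0)<0. \tag{4.3}$$
The same holds at $x_0=\infty$ in the coordinate $-1/z$. Thus all zeros of $V$ are simple.

*Step 3: multiplicity.* At an eigenvalue, let the zeros be $x_1,\dots,x_{k-1},\infty$. By Lemma 2.2, any other solution with zero data equals $RY$ for a scalar function $R$. In the local form we see that $R$ is meromorphic on the sphere, with at most simple poles at $x_1,\dots,x_{k-1}$ and no other poles. Conversely, each $Y/(z-x_j)$ is a solution with zero data. So the multiplicity is $k$. Altogether $V$ has $N(s,t)$ zeros on the cylinder $\hat{\mathbb R}\times[s,t]$.

*Step 4: the degree.* On $|x-a|<\epsilon$, modify (4.1) as follows. Replace $\log|x-a|$ by $\log\epsilon$, and replace $|\delta|$ by the linear interpolation of its two values. The modified slope is continuous on the cylinder away from the zeros of $V$. For small $\epsilon$ its degrees at $s$ and $t$ are unchanged, by regularity.

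Locally, the modified slope is obtained from $\operatorname{sgn}(\det G)V_2/V_1$ by an orientation-preserving Möbius map that depends continuously on $(x,\sigma)$. By (4.3), it has degree $-2$ on a small positively oriented loop around each zero. Summing over the zeros gives $\deg\varrho_s-\deg\varrho_t=-2N(s,t)$. ∎

## 5. Accumulation of the singular values of $H_T$

It remains to compute $\deg\varrho$ for one fixed $\sigma$. We do this geometrically.

### 5.1. The circular polygon

Let $Y$ be regular and put $v=i\Phi/\Psi$. Let $\Delta_A,\Delta_B,\Delta_C,\Delta_D$ be the open discs or half-planes, symmetric about $\mathbb R$, that meet $\mathbb R$ in
$$(0,\sigma),\qquad(\sigma,1/\sigma),\qquad(1/\sigma,\infty),\qquad(-\infty,0).$$
The complement of their closures consists of two quadrilaterals $Q_\pm$. On a side contained in $X\in\{A,B,C,D\}$,
$$v=\frac{ip+\chi_Fq/\sigma}{q+i\chi_Ep/\sigma}.$$
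This is a Möbius function of $q/p$ which maps $\hat{\mathbb R}$ onto $\partial\Delta_X$. It maps $\mathbb C^+$ onto $\Delta_X$ for $X=A,B,C$, and onto the exterior of $\Delta_D$ for $X=D$. In particular, $v$ extends meromorphically across each side.

The two real points of $\partial\Delta_X$ correspond to $\varrho=0$ and $\varrho=\infty$. So the image of each side consists of a whole net number of half circles. Let $h_X$ be this net number, summed over the sides in $X$ and counted positively when $\Delta_X$ lies on the right. Put
$$\eta_0=\tfrac14(h_A+h_C),\qquad \eta_1=\tfrac14(h_B+h_D).$$
Since $\delta<0$ exactly on $B$, an increasing slope counts positively on $B\cup D$ and negatively on $A\cup C$. Hence
$$\deg\varrho=2(\eta_1-\eta_0). \tag{5.1}$$

Set $\ell=\ell_0=\operatorname{arcsech}\sigma$ and $\ell_1=\operatorname{artanh}\sigma$. Comparing cross ratios, there is a real Möbius map taking $0,\sigma,1/\sigma,\infty$ to $-e^{-\ell},e^{-\ell},e^\ell,-e^\ell$. Let $w$ be the image of $v$ under this map, and keep the names of the six regions. Then
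$$\Delta_A=\{|w|<e^{-\ell}\},\qquad\Delta_C=\{|w|>e^\ell\},$$
and $\Delta_B,\Delta_D$ have diameters $\pm[e^{-\ell},e^\ell]$. In particular, the imaginary axis misses $\partial\Delta_B\cup\partial\Delta_D$.

This picture has two symmetries. The map $w\mapsto-1/w$ exchanges $\Delta_A$ with $\Delta_C$, and $\Delta_B$ with $\Delta_D$. In the coordinate
$$\tilde w=\frac{1+w}{1-w}$$
we obtain the same picture with $(A,B,C,D,\ell_0)$ replaced by $(D,A,B,C,\ell_1)$. The imaginary $\tilde w$-axis is the circle $|w|=1$.

Let $d_X$ and $d_\pm$ be the numbers of preimages in $\mathbb C^+$, with multiplicity, of a point of $\Delta_X$ and of $Q_\pm$.

**Lemma 5.1.** *Suppose that $\sigma$ is not a singular value and $Y$ is regular.*

*(a) The map $w$ is continuous on $\mathbb C^+\cup\hat{\mathbb R}$ and has finite fibres. Near an endpoint it omits the two open discs belonging to the adjacent sides.*

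*(b) The orders of the critical points of $w$ on the sides, plus twice the orders of those in $\mathbb C^+$, add up to $m-2$.*

*(c) We have $d_X=\eta_0+\eta_1-h_X/2$ and $d_++d_-=2d_X+h_X$ for each $X$.*

*Proof.* (a) By (2.2), near an endpoint some Möbius function of $w$ equals $\beta/\alpha+\gamma L$. This tends to infinity at the endpoint and is finite nearby, which gives continuity and finiteness of the fibres. We have $\operatorname{Im}(\beta/\alpha)=O(\operatorname{Im}z)$, whereas $\operatorname{Im}L$ differs from both of its boundary values by at least $\operatorname{Im}z/|z-a|$. So the image stays in the strip between the lines that correspond to the two circles.

(b) The Wronskian $W=\Phi'\Psi-\Phi\Psi'$ equals $\delta(p'q-pq')$ on the sides, from both half-planes. By (2.2), it is $\pm\gamma\alpha^2/(z-a)$ plus a holomorphic function near an endpoint. It is $O(z^{-2})$ at infinity. Thus $W\,dz$ is a real rational differential with $m$ simple poles, and hence $m-2$ zeros. Since $Y$ does not vanish, these zeros are the critical points and their reflections.

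(c) Let $y$ be a real point of one of the four discs in the $v$-plane. On the sides,
$$i\Phi-y\Psi=(\chi_F/\sigma-y)\,q+i(1-y\chi_E/\sigma)\,p.$$
The argument of this function changes by $\pm\pi/2$ along each half circle. The sign is that of $(y-\chi_F/\sigma)(1-y\chi_E/\sigma)$ when $q/p$ increases. So the sides in $X$ contribute $\pi h_X/2$ if $y\notin\Delta_X$, and $-\pi h_X/2$ if $y\in\Delta_X$.

Near an endpoint the function is asymptotic to a nonzero multiple of $L$, so small indentations contribute nothing in the limit. The argument principle gives the first formula. For the second, $d_\pm-d_X$ is the net number of traversals of the half circle between $\Delta_X$ and $Q_\pm$. ∎

### 5.2. Channels

Let $R=[-\ell,\ell]\times[\pi/2,5\pi/2]\subset\mathbb C$. A *channel from $A$ to $C$* is a continuous map $\psi$ on $R$, with $w(\psi(\zeta))=e^\zeta$, that avoids critical points. It must send the left edge into $A$, the right edge into $C$, and the rest of $R$ into $\mathbb C^+$. Channels from $D$ to $B$ are defined in the same way with $\tilde w$ and $\ell_1$. Let $k_0$ and $k_1$ be the numbers of channels of the two kinds.

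Two lifts of a ray through noncritical points coincide if they meet. Hence channels are injective in the interior of $R$, and channels of the same kind have disjoint interiors. The next lemma says that nearly all of the winding takes place along channels.

**Lemma 5.2.** *Under the assumptions of Lemma 5.1, $k_j\ge\eta_j-\frac52m$ for $j=0,1$.*

*Proof.* By symmetry it suffices to treat $j=0$. A *turn* is a closed arc in $A$, free of critical points, along which a branch of $\arg w$ decreases from $5\pi/2$ to $\pi/2$.

Let $m_A$ be the number of sides in $A$, and $b_A$ the number of critical points on them. Cut the sides at these points. A piece on which $\arg w$ decreases by $\Lambda$ contains at least $\Lambda/2\pi-2$ turns. The net decrease on $A$ is $\pi h_A$. So the number of turns is at least
$$h_A/2-2m_A-2b_A. \tag{5.2}$$

*Lifting a turn.* The inverse of $\log w$ on a turn continues to a map $\psi$ from $(-\ell,\xi)\times[\pi/2,5\pi/2]$ into the noncritical points of $\mathbb C^+$. Take $\xi\le\infty$ maximal. The fibres of $w$ are finite and cluster sets are connected. Hence $\psi$ extends continuously to the right edge if $\xi<\infty$, and tends to a pole of $w$ if $\xi=\infty$.

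Call the turn *blocked* if this edge or pole meets a critical point. We claim that an unblocked turn gives a channel.

If $\xi=\infty$ and the pole is simple, the lifts of the top and bottom edges coincide near the pole. They then coincide everywhere, although they start at different ends of the turn. So $\xi<\infty$. By maximality, some point $\zeta_*$ of the right edge has $\psi(\zeta_*)\in\hat{\mathbb R}$. There are three possibilities to exclude.

- The point $\psi(\zeta_*)$ is not in $A$ or an endpoint of $A$, because $\xi>-\ell$.
- It is not any other endpoint. Otherwise $e^{\zeta_*}=\pm e^\ell$, and the horizontal line ending at $\zeta_*$ is mapped by $\exp$ into $\Delta_B$ or $\Delta_D$. This contradicts Lemma 5.1(a).
- It is not in $B\cup D$. Otherwise $e^{\zeta_*}$ is not imaginary, so $\zeta_*$ is interior to the edge. The circle in question contains points of smaller modulus arbitrarily near $e^{\zeta_*}$. Since $w$ is locally injective at $\psi(\zeta_*)$, these points lift to $\hat{\mathbb R}$. But they come from the interior of the rectangle.

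Thus $\psi(\zeta_*)\in C$ and $\xi=\ell$. By local injectivity, the part of the right edge mapped into $\hat{\mathbb R}$ is open as well as closed. It is therefore the whole edge, which proves the claim.

*Counting blocked turns.* Each blocked turn contains the starting point of a lifted ray that ends at a critical point. A starting point lies in at most two turns, and in only one unless the ray is imaginary. Consider a critical point of order $j\ge1$.

- In $\mathbb C^+$, it receives at most $j+1$ lifts. It blocks at most $2(j+1)\le4j$ turns.
- On $B\cup D$, it receives at most $j+1$ lifts, and the ray is not imaginary. It blocks at most $2j$ turns.
- On $C$, the ray is orthogonal to the circle, so at most $\lceil(j+1)/2\rceil\le j$ lifts arrive from $\mathbb C^+$. It blocks at most $2j$ turns.

With (5.2) and Lemma 5.1(b), this gives
$$k_0\ge h_A/2-2m_A-2(m-2).$$
The symmetry $w\mapsto-1/w$, with $\zeta\mapsto3\pi i-\zeta$, gives the same inequality with $C$ in place of $A$. The sides alternate between $A\cup C$ and $B\cup D$, so $m_A+m_C=m/2$. Averaging the two inequalities proves the lemma. ∎

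### 5.3. The counting formula

Channels of one kind bound a capacity from below. Removing the channels of the other kind gives a bound from above.

**Proposition 5.3.** *Under the assumptions of Lemma 5.1, $|\kappa_j\ell_j-\eta_j|\le\frac52m$ for $j=0,1$.*

*Proof.* Again take $j=0$. A function that is $0$ on $A$ and $1$ on $C$ has Dirichlet integral at least $2\pi/(2\ell)$ in each channel from $A$ to $C$. This follows from the Cauchy–Schwarz inequality on the horizontal lines of $R$. Hence
$$\kappa_0\ell\ge k_0\ge\eta_0-\tfrac52m. \tag{5.3}$$

For the upper bound, let $\varphi=0$ on the channels from $D$ to $B$, and put
$$\varphi=\max\big(-\ell,\min(\ell,\log|w|)\big)$$
elsewhere. These channels meet $\hat{\mathbb R}$ only in $B\cup D$, and $|w|=1$ on their top and bottom edges. So $\varphi$ is continuous and locally Lipschitz in $\mathbb C^+$. It equals $-\ell$ on $A$ and $\ell$ on $C$.

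Its Dirichlet integral is the area covered by $w$ in $e^{-\ell}<|w|<e^\ell$, outside these channels, with multiplicity and with density $|w|^{-2}$. With this density, each of $\Delta_B,\Delta_D$ and each of $Q_\pm$ has area
$$|\Delta|=2\pi\log\cosh\ell,\qquad|Q|=2\pi\ell-|\Delta|,$$
respectively. Each removed channel covers $Q_+$ and $Q_-$ once and misses $\Delta_B\cup\Delta_D$. Therefore
$$4\pi\ell^2\kappa_0\le(d_++d_--2k_1)|Q|+(d_B+d_D)|\Delta|. \tag{5.4}$$
Lemma 5.1(c) gives $d_++d_-=2\eta_0+2\eta_1$ and $d_B+d_D=2\eta_0$. By Lemma 5.2, the right side of (5.4) is
$$4\pi\ell\,\eta_0+2(\eta_1-k_1)|Q|\le4\pi\ell\big(\eta_0+\tfrac52m\big).\qquad∎$$

We can now prove the main result.

**Theorem 5.4.** *Let $E$ and $F$ be multi-intervals with $m$ endpoints in total, none of them common. Then (1.1) holds for all $0<s<t<1$. No estimate of this form holds with $10$ replaced by a constant smaller than $1/4$.*

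*Proof.* Suppose first that $s$ and $t$ are not singular values. By Proposition 4.1 and (5.1),
$$N(s,t)=(\eta_0-\eta_1)\big|_{\sigma=s}-(\eta_0-\eta_1)\big|_{\sigma=t}.$$
Apply Proposition 5.3 to each of the four terms. General $s$ and $t$ follow by approximation from inside the interval.

For the last statement, fix two overlapping intervals and one of their singular values $\sigma_*\in(0,1)$. Take $k$ translates of this pair, so that $m=4k$. As the distances between the translates tend to infinity, $H_T$ differs from the direct sum of $k$ copies by an operator whose norm tends to zero. So, for any $\epsilon>0$, eventually $N(\sigma_*-\epsilon,\sigma_*+\epsilon)\ge k$.

Test functions supported near the individual copies show that $\kappa_0,\kappa_1=O(k)$, uniformly in the distances. The two capacity terms in (1.1) are thus $O(k\epsilon)$. Let $\epsilon\to0$. ∎

The capacity of a pair of sets considered here is positive exactly when both sets are nonempty. This yields the following consequence.

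**Corollary 5.5.** *The singular values accumulate at $0$ if and only if neither of $E,F$ contains the other. They accumulate at $1$ if and only if $E$ and $F$ overlap. In these cases the $n$-th singular value below $1/2$, and the $n$-th one above $1/2$, are*
$$e^{-n/\kappa_0+O(1)}\qquad\text{and}\qquad1-e^{-2n/\kappa_1+O(1)}.$$

We have not determined the best constant in (1.1), which lies between $1/4$ and $10$. Nor do we describe the oscillation of the bounded remainder.

## 6. Singular value decomposition for two intervals

Let $E=(a_1,a_3)$ and $F=(a_2,a_4)$. In this case the polygon of a singular function has no branch points, so no channels are lost. Following [2], put
$$K_-=\int_{a_1}^{a_2}\frac{dx}{\prod_j|x-a_j|^{1/2}},\qquad K_+=\int_{a_2}^{a_3}\frac{dx}{\prod_j|x-a_j|^{1/2}},$$
and set
$$\tau_0=\pi K_+/K_-,\qquad\tau_1=\pi K_-/K_+.$$
The Schwarz–Christoffel map onto a rectangle shows that $\kappa_j=1/\tau_j$.

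**Theorem 6.1.** *The singular values can be indexed as a decreasing sequence $(\sigma_n)_{n\in\mathbb Z}$ such that, for every $n\ge1$,*
$$n\tau_0\le\operatorname{arcsech}\sigma_n\le n\tau_0+\frac{\log2}{2n},\qquad n\tau_1\le\operatorname{artanh}\sigma_{-n}\le n\tau_1+\frac{\log2}{2n}.$$
*In particular,*
$$2^{-1/(2n)}\le\sigma_n\cosh(n\tau_0)\le1.$$
*Moreover, $\operatorname{sech}(\tau_0/2)\le\sigma_0\le\tanh(\tau_1/2)$. For every $n\in\mathbb Z$, the singular function $f_n$ has exactly $\max(n,0)$ zeros in $(a_3,a_4)$ and $\max(-n,0)$ zeros in $(a_2,a_3)$.*

*Proof.* Let $Y$ correspond to a real eigenvector. Its Wronskian $W$ is rational, has at most simple poles at the $a_j$, and is $O(z^{-4})$. It is not zero, since $w$ takes values on two disjoint circles. Hence
$$W=\frac{\text{const}}{\prod_j(z-a_j)}.$$
It follows that $Y$ is regular, that its only zero is a simple one at $\infty$, and that $w$ has no critical points. By Step 3 of Proposition 4.1, the eigenvalue is simple, as is known from [1].

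*The polygon.* On each side, $\varrho'$ has the sign of $-W$. These signs alternate, so all four numbers $h_X$ have the same sign. They are odd, because each side joins $\partial E$ to $\partial F$.

The zero at infinity contributes $-\pi$ to the argument principle in Lemma 5.1(c). So now
$$d_X=\eta_0+\eta_1-\tfrac12h_X-\tfrac12,\qquad d_++d_-=2d_X+h_X. \tag{6.1}$$
Since $d_A+d_C=2\eta_1-1\ge0$, all $h_X$ are positive.

Up to a multiple of $2\pi$, $\arg w$ sweeps $(0,\pi h_A)$ on $A$ and $(0,\pi h_C)$ on $C$. Thus $A$ contains exactly $(h_A-1)/2$ turns. None is blocked, so each gives a channel. The same argument applies to the other three sides, whence
$$h_A=h_C=2k_0+1,\qquad h_B=h_D=2k_1+1.$$

A channel from $A$ to $C$ contains a crosscut that $w$ maps into $\Delta_B$. A channel from $D$ to $B$ contains a crosscut on which $w$ omits $\Delta_B$. Two such crosscuts would have to meet, so $k_0k_1=0$. Give the singular value the index
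$$n=k_0-k_1=-\tfrac12\deg\varrho.$$

*The indexing.* Repeat Step 4 of Proposition 4.1 on the cylinder between two consecutive singular values. The only zeros of $V$ are at $x=\infty$, one on each boundary circle. By (4.3), a shrinking half loop around each contributes $-1$. So $\deg\varrho$ increases by $2$ from the smaller singular value to the larger, and the index decreases by $1$. By Corollary 5.5, the indices exhaust $\mathbb Z$.

*The bounds.* Let $n\ge0$, so that $k_0=n$ and $k_1=0$. By (6.1), $d_B=d_D=n$ and $d_++d_-=2n+1$. The first inequality in (5.3) and inequality (5.4) give
$$n\le\frac{\ell_0}{\tau_0}\le n+\frac{\ell_0-\log\cosh\ell_0}{2\ell_0}\le n+\frac{\min(\ell_0,\log2)}{2\ell_0}.$$
For $n\ge1$, insert $\ell_0\ge n\tau_0$ on the right. For $n=0$, we obtain $\ell_0\le\tau_0/2$. The bounds for $n\le0$ follow in the same way with $\tilde w$.

*The zeros.* On $F$ we have $f=-q/\sigma$, which vanishes exactly where $\varrho=0$. The slope is monotone on each side, and equals $0$ at $a_2,a_4$ and $\infty$ at $a_3$. Along $2k+1$ half circles it therefore has exactly $k$ interior zeros. ∎

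The statement about zeros proves the pattern observed numerically in [1, Section 6].

## 7. Numerical illustration

For $(a_1,a_2,a_3,a_4)=(0,1.5,6,7.5)$ we have $\tau_0\approx5.5131$ and $\tau_1\approx1.7902$. The table compares Theorem 6.1 with the values reported in [1] for a $601\times601$ discretization. The index $451$ there corresponds to $n=0$.

| $n$ | lower bound | value from [1] | upper bound |
|---|---|---|---|
| $-3$ | $0.999956$ | $0.999963$ | $0.999966$ |
| $-2$ | $0.998448$ | $0.998782$ | $0.998903$ |
| $-1$ | $0.9457$ | $0.9662$ | $0.9726$ |
| $0$ | $0.126$ | $0.542$ | $0.714$ |
| $1$ | $5.70\cdot10^{-3}$ | $6.29\cdot10^{-3}$ | $8.07\cdot10^{-3}$ |
| $2$ | $2.73\cdot10^{-5}$ | $2.84\cdot10^{-5}$ | $3.26\cdot10^{-5}$ |
| $3$ | $1.16\cdot10^{-7}$ | $1.18\cdot10^{-7}$ | $1.32\cdot10^{-7}$ |
| $4$ | $4.85\cdot10^{-10}$ | $4.83\cdot10^{-10}$ | $5.30\cdot10^{-10}$ |

The last matrix value is about half a percent below the lower bound for the operator. This is consistent with discretization error, since moving the endpoints by up to one grid step can change that bound by several percent.
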